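# Network Reconstruction from a Single Time Series for an Epidemic Reaction-Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an SIR epidemic on $N\ge3$ sub-populations coupled by a diffusion. Beaufort, Massé, Reboulet and Oudre showed that almost every diffusion matrix is identifiable when all $3N$ compartments are observed and the epidemiological parameters are known. We show that one scalar signal is enough, for instance the number of infected in one node, or their total number. On every strongly connected graph, for all infection and curing rates, and for almost all edge weights and initial conditions, this signal determines the graph, its weights, the rates, and the susceptible and infected populations of every node. Uniqueness is global: it holds among all models with at most $N$ nodes, up to the numbering of the nodes and the unit of population. The result also covers stationary initial conditions and outbreaks seeded in one node. Finally, $N^2+4N$ exact samples of the signal suffice, which is optimal to within one sample.

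## 1 Introduction

The course of an epidemic depends on how people travel between the places where they live. These movements are often harder to measure than the disease itself, so it is natural to ask whether case counts reveal them. This is an instance of network reconstruction from dynamics (Timme and Casadiego 2014), which Prasse and Van Mieghem (2020) studied for epidemics on contact networks.

Beaufort et al. (2021) posed the problem for epidemic reaction-diffusion models, in which each node carries an SIR dynamics and individuals move along the edges. Their identifiability result (their Lemma 6) states that, for almost every network and initial condition, the trajectories span $\mathbb R^N$, and so determine the diffusion matrix. It requires every compartment of every node to be observed and all the rates to be known. Its proof uses the relaxation of the total population to equilibrium, so it does not apply when the population starts at equilibrium, as it does in their experiments. They leave partial observations as a direction for future work.

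We treat the case where only one scalar function of time is observed. Regression is then unavailable, and the linearised dynamics carries too little information. We show that the nonlinear infection term supplies what is missing.

Section 2 recalls the model and earlier work. Section 3 proves identifiability under explicit conditions. Section 4 shows that these conditions hold almost everywhere on every topology, and Section 5 counts the samples needed. Proofs are in the appendices.

## 2 Background

We recall the dynamics (Section 2.1) and the literature (Section 2.2), then list our contributions (Section 2.3) and fix notations (Section 2.4).

### 2.1 The Epidemic Reaction-Diffusion

**Definition 1 (Diffusion Matrix).** A real $N\times N$ matrix $M$ is a diffusion matrix if it is irreducible, its off-diagonal entries are nonnegative, and each column sums to zero.

The eigenvalue $0$ of $M$ is simple, with a positive eigenvector $\mu$ of sum $1$, called the stationary distribution. The other eigenvalues have negative real parts. Given positive vectors $\beta$ and $\delta$ of infection and curing rates, and writing $\odot$ for the coordinate-wise product, the dynamics is

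$$
S'=-\beta\odot S\odot I+MS,\qquad I'=\beta\odot S\odot I-\delta\odot I+MI. \tag{1}
$$

The recovered follow $R'=\delta\odot I+MR$. They do not act on $(S,I)$, so no observation of the infected can reveal $R(0)$, and we leave them aside.

### 2.2 Background on Reconstruction from Partial Observations

Some features of a network are known to be visible from a few nodes. Mauroy and Hendrickx (2017) recover the Laplacian spectrum of identical, diffusively coupled units, possibly from one node, by reading the exponents of the signal near equilibrium. Our proof starts from the same idea. Haehne et al. (2019) estimate the number of hidden nodes. Tyloo (2026) reconstructs consensus dynamics with hidden agents, under additional assumptions on these agents.

It is also known that nonlinearity can help. Fefferman (1994) showed that a generic feed-forward $\tanh$ network is determined by its input-output map. Vizuete and Hendrickx (2024) identify nonlinear edge functions on a known graph by measuring one node per sink component, when all nodes can be excited. Anantharaman et al. (2026) treat acyclic graphs in continuous time. The closest result is that of Vanelli and Hendrickx (2024), for discrete-time networks with known generic activations. On a known strongly connected graph, the input-output map between one excited and one measured node generically determines the weights *locally*. Generic local identifiability need not be global, even for linear networks (Hansson 2026). These works concern other model classes and do not apply to Equation (1).

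In epidemiology, identifiability is usually decided by symbolic computation, for one model of fixed size at a time (Hong et al. 2020; Cunniffe et al. 2020). For a stochastic SI process, Lalovic and Kiss (2026) construct non-isomorphic graphs whose ordered infection times have the same law. For reaction-diffusion on an interval, Cristofol et al. (2011) recover reaction coefficients from measurements at one point.

### 2.3 Contributions of the Article

We prove that one signal from one uncontrolled outbreak determines the whole model (Theorem 6), under conditions which hold almost everywhere (Theorem 7). To our knowledge, no such global result was available for Equation (1).

| | Beaufort et al. (2021) | This article |
|---|---|---|
| Observed functions | $3N$ | $1$ |
| Known in advance | $N,\beta,\delta$, initial condition | there are at most $N$ nodes |
| Recovered | $M$ | $M,\beta,\delta,S,I$, observation weights |
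| Networks | almost every matrix | almost all weights on every strongly connected graph |
| Initial conditions | almost every one | also stationary and single-seed ones |

The comparison has two reservations: we assume $N\ge3$, and our exceptional set depends on $\beta$ and $\delta$.

Several tools are borrowed. Exponential expansions near an equilibrium go back to Poincaré and Lyapunov (see also Foias and Saut 1987). Formal diagonalisation and gauge transformations are classical for linear differential systems (Wasow 1965; van der Put and Singer 2003). Extracting information from successive orders of a nonlinear response is standard in inverse problems (Kurylev, Lassas and Uhlmann 2018). The sampling argument is that of Sontag (2002). The main new step shows that a gauge transformation between two models with the same signal can only renumber and rescale the nodes.

### 2.4 Notations and Main Definitions

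We write $\mathbf 1$ for the vector of ones, $\mathbf 1^\perp$ for the hyperplane of vectors with zero sum, and $(e_n)$ for the canonical basis. Quotients of vectors are coordinate-wise. There is an edge $n\to m$ when $n\ne m$ and $M_{mn}>0$, and $d(n,m)$ is the length of a shortest path from $n$ to $m$.

**Definition 2 (Model and Signal).** A model is a tuple $\mathcal M=(M,(\beta,\delta),X_0,c)$. Here $X_0=(S_0,I_0)$ is a nonnegative initial condition with $I_0\neq0$, and $c\ne0$ is a nonnegative vector of observation weights. The signal of $\mathcal M$ is $y(t)=c^TI(t)$.

Thus $c=e_n$ observes one node, $c=\mathbf 1$ observes the total, and a general $c$ describes unknown local reporting rates.

**Definition 3 (Equivalent Models).** Two models are equivalent if one is obtained from the other by renumbering the nodes and replacing $(\beta,X_0,c)$ by $(\kappa\beta,X_0/\kappa,\kappa c)$ for some $\kappa>0$.

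Equivalent models have the same signal. The factor $\kappa$ is a change of the unit of population. It leaves $M$ unchanged, and any normalisation of $c$ removes it.

## 3 Problem Studied and Identifiability

### 3.1 Problem: Reconstruction and Prediction

We observe $y$ on an interval $[0,T]$, which may be arbitrarily short. The two questions of Beaufort et al. become the following.

1. Does $y$ determine the network?
2. Does $y$ determine the future of the epidemic, including in the unobserved nodes?

### 3.2 Identifiability of the Model

Our conditions concern the way the epidemic dies out. Put $a=\beta\odot\mu$ and

$$
A(s)=M-\operatorname{diag}\delta+s\operatorname{diag}a .
$$

**Lemma 4 (Long-Time Expansion).** *Consider any model.*

1. *The solution tends to $(s\mu,0)$ for some $s\ge0$, and the eigenvalues $\nu_1,\dots,\nu_N$ of $A=A(s)$ have negative real parts.*

*Let $\lambda_1=0,\lambda_2,\dots,\lambda_N$ be the eigenvalues of $M$. Call $\lambda_2,\dots,\lambda_N,\nu_1,\dots,\nu_N$ the basic exponents.*

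2. *As $t\to\infty$, there is a unique asymptotic expansion*
$$
(S,I)\sim(s\mu,0)+\sum_\gamma (S_\gamma,I_\gamma)\,e^{\gamma t},
$$
*where $\gamma$ ranges over the nonempty sums of basic exponents, with repetitions, and the coefficients are polynomials in $t$. It satisfies Equation (1) term by term.*

3. *Suppose the basic exponents are linearly independent over $\mathbb Q$, and choose eigenvectors $M\varphi_k=\lambda_k\varphi_k$ and $Av_j=\nu_jv_j$. Then the coefficients are constant, and*
$$
S_{\lambda_k}=z_k\varphi_k\quad(k\ge2),\qquad I_{\nu_j}=w_jv_j
$$
*for scalars $z_k,w_j$, called the amplitudes. Given $M,\beta,\delta$ and $s$, the amplitudes determine the expansion. A basic exponent with zero amplitude appears in no term, and $I_\gamma=0$ unless $\gamma$ involves some $\nu_j$.*

We take $\varphi_1=\mu$, and let $\nu_1$ be the Perron eigenvalue of $A$. Under the independence assumption, we may define

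$$
g_k=c^T(2\nu_1+\lambda_k-A)^{-1}\Big[\beta\odot v_1\odot(\nu_1+\lambda_k-M)^{-1}(\beta\odot\varphi_k\odot v_1)\Big]. \tag{2}
$$

**Definition 5 (Regular Model).** A model with $N\ge3$ nodes is regular if the following hold.

- **(R1)** The $2N-1$ basic exponents are linearly independent over $\mathbb Q$.
- **(R2)** No $\varphi_k$ has a zero entry. For all $n\ne m$, we have $\beta_n\varphi_k(n)\neq\beta_m\varphi_k(m)$ for at least two indices $k\ge2$.
- **(R3)** The numbers $c^Tv_1,\dots,c^Tv_N$, $g_1$ and $g_2$ are nonzero.
- **(R4)** All the amplitudes are nonzero.

**Theorem 6 (Identifiability from One Signal).** *Let $\mathcal M$ be a regular model with $N$ nodes, and let $T>0$. Every model with at most $N$ nodes whose signal agrees with that of $\mathcal M$ on $[0,T]$ is equivalent to $\mathcal M$.*

Both questions therefore have a positive answer. The competing model need not be regular, and may have any graph, rates and observation weights. In particular, $N$ is identified as the smallest number of nodes able to produce the signal. Two regular models with the same signal are equivalent whatever their sizes, as we see by applying the theorem to the larger one.

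The idea of the proof is as follows. Late in the epidemic, $I$ follows a linear system whose diagonal is modulated by the relaxing susceptibles. The signal determines this system up to a time-dependent change of basis. Each node has its own modulation, and this forces the change of basis to respect the nodes. The terms quadratic in $I$ then fix the two remaining constants.

## 4 Influence of the Network Topology and of the Initial Condition

### 4.1 Almost Everywhere Regularity

No topology obstructs regularity. It is even enough to perturb the rate at which individuals leave each node, without changing where they go.

**Theorem 7 (Almost Everywhere Regularity).** *Let $N\ge3$. Fix a diffusion matrix $F$, positive vectors $\beta,\delta$, and nonzero nonnegative vectors $c,q$. For almost every $\omega\in(0,\infty)^N$, with $M=F\operatorname{diag}\omega$, the model $(M,(\beta,\delta),X_0,c)$ is regular:*

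1. *for almost every $X_0\in(0,\infty)^{2N}$;*
2. *for $X_0=(s_0\mu,i_0\mu)$, for almost every $(s_0,i_0)\in(0,\infty)^2$;*
3. *for $X_0=(s_0\mu,i_0q)$, for almost every $(s_0,i_0)\in(0,\infty)^2$.*

*The same conclusions hold for almost every choice of positive weights on any given strongly connected graph.*

Case 2 is the initial condition used in the experiments of Beaufort et al. Case 3, with $q=e_n$ and $c=e_m$, is an outbreak seeded in one node and watched from another, at any distance.

### 4.2 Obstructions

Three examples show the role of the assumptions.

First, some models must be excluded. Take any $M$, with $\beta_n\mu_n$ and $\delta_n$ independent of $n$, and $X_0=(s_0\mu,i_0\mu)$. Then $S$ and $I$ stay proportional to $\mu$, and the signal is that of a one-node model. The exceptional set of Theorem 7 must therefore depend on the rates.

Second, the size of the competitor must be bounded. Split a node into two copies, each with half its population, half its incoming rates and twice its infection rate. Keep its outgoing rates, curing rate and observation weight. The resulting model has $N+1$ nodes and the same signal.

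Third, the nonlinearity is essential. If $\beta$ were zero, the signal would solve a constant-coefficient linear equation of order $N$. It would be described by $2N$ numbers, whereas $M$ and $\delta$ contain $N^2$ unknowns.

## 5 Influence of the Sampling

With the normalisation $\mathbf 1^Tc=1$, a model has $N^2+4N-1$ parameters. One more sample than this is enough.

**Corollary 8 (Number of Samples).** *Let $\mathcal M$ be regular with $N$ nodes, let $T>0$, and let $K=N^2+4N$. For almost every $(t_1,\dots,t_K)\in(0,T)^K$, every model with at most $N$ nodes which reproduces $y(t_1),\dots,y(t_K)$ is equivalent to $\mathcal M$.*

*Conversely, for any $K\le N^2+4N-2$ sampling times, almost every model with $N$ nodes shares its samples with a continuum of inequivalent models.*

## 6 Conclusions, Future Works

For the SIR reaction-diffusion, one curve of infections generically determines the network, the local rates, and the hidden susceptible and infected populations.

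The results concern exact data. They give neither a stability estimate nor a practical algorithm, and the poor conditioning which Beaufort et al. found under full observation should be expected to worsen with one signal. The main open question is how the attainable precision depends on the number of observed nodes. The case $N=2$, other compartmental structures, and the observation of incidence are also not covered.

## A Proof of Lemma 4, Long-Time Expansion

A matrix is called stable if its eigenvalues have negative real parts. The following lemma allows complex initial conditions, which we need in Appendix C.

**Lemma 9 (Uniform Decay).** *Suppose the solution starting at $X^*$ tends to $(s^*\mu,0)$, with $A(s^*)$ stable. Then, for $X_0$ in a complex neighbourhood of $X^*$, the solution tends to $(s\mu,0)$, where $s=s(X_0)$ is holomorphic. Moreover, $Y=(S-s\mu,I)$ satisfies $|Y(t)|\le Ce^{-\eta t}$, with $C,\eta>0$ independent of $X_0$.*

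*Proof.* Put $\sigma=\mathbf 1^TS$ and $Z=(S-\sigma\mu,I)$. Near $(\sigma,Z)=(s^*,0)$, we have

$$
\sigma'=O(|Z|),\qquad Z'=J_*Z+O\big((|\sigma-s^*|+|Z|)\,|Z|\big).
$$

The matrix $J_*$ is block triangular, with the stable diagonal blocks $M|_{\mathbf 1^\perp}$ and $A(s^*)$. In a norm adapted to $J_*$, $|Z|$ therefore decays at a fixed exponential rate while the solution stays in a small ball. Meanwhile, $\sigma$ moves by at most a constant times the initial value of $|Z|$. A solution which enters a much smaller ball thus stays in the first one forever.

All solutions starting near $X^*$ enter the smaller ball at a common finite time. Finally, $s$ is a uniform limit of the holomorphic functions $X_0\mapsto\sigma(t)$. ∎

*Proof of Lemma 4.* **Part 1.** The solution is nonnegative and $(\mathbf 1^T(S+I))'=-\delta^TI$. So the solution is bounded and $I$ is integrable. Since $I'$ is bounded, $I\to0$. The sum $\sigma=\mathbf 1^TS$ decreases to some $s\ge0$. The vector $S^\perp=S-\sigma\mu\in\mathbf 1^\perp$ satisfies $(S^\perp)'=MS^\perp+O(|I|)$, so it is integrable and tends to $0$.

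Let $\ell>0$ be a left Perron vector of $A$, with eigenvalue $\nu_1$. Since $\sigma\ge s$,

$$
(\ell^TI)'\ge(\nu_1-C|S^\perp|)\,\ell^TI .
$$

Hence $\ell^TI(t)\ge C'e^{\nu_1t}$ with $C'>0$, and the integrability of $I$ gives $\nu_1<0$.

**Part 2.** We have $Y'=JY+Q(Y,Y)$, where $Q$ is bilinear and

$$
J=J(s)=\begin{pmatrix}M&-s\operatorname{diag}a\\0&A(s)\end{pmatrix}.
$$

Take $\eta$ from Lemma 9, small enough that all basic exponents have real part below $-\eta$. Suppose $Y=P+O(e^{-\alpha t})$, where $\alpha\geq\eta$ and $P$ is a finite sum of terms of the required form. This holds with $P=0$ and $\alpha=\eta$. Then

$$
Q(Y,Y)=Q(P,P)+O(e^{-(\alpha+\eta)t}).
$$

The linear equation forced by $Q(P,P)$ has a solution of the required form. The equation forced by the remainder has a solution which is $O(e^{-(\alpha+\eta/2)t})$, obtained by integrating from $0$ or from $\infty$ on each generalised eigenspace of $J$. What is left of $Y$ solves $Z'=JZ$ and tends to $0$, so it has the required form too.

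We can thus increase $\alpha$ by $\eta/2$ indefinitely. Uniqueness follows from the asymptotic independence of the functions $t^ke^{\gamma t}$. Expanding $Y(t)=-\int_t^\infty(JY+Q(Y,Y))$ shows that the equation holds term by term.

**Part 3.** The eigenvalues of $J$ are now simple, and no sum of two or more basic exponents is one of them. If $\gamma$ is basic, then $Y_\gamma$ is a constant multiple of the corresponding eigenvector of $J$. This eigenvector is $(\varphi_k,0)$ for $\lambda_k$, and $(-s(\nu_j-M)^{-1}(a\odot v_j),\,v_j)$ for $\nu_j$. For the other exponents, induction on the number of summands gives

$$
Y_\gamma=(\gamma-J)^{-1}\sum_{\gamma_1+\gamma_2=\gamma}Q(Y_{\gamma_1},Y_{\gamma_2}).
$$

Every term of $Q$ contains a factor $I$, and all the claims follow from this recursion. ∎

## B Proofs for Section 3.2, Identifiability of the Model

### B.1 The Linear System Carried by the Tail

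Consider a model satisfying (R1) and (R4), and put $x_k=e^{\lambda_kt}$ for $k\ge2$. By (R1), we can treat the expansions as formal power series in the independent variables $x_k$ and $e^{\nu_jt}$. The prime denotes the derivation which multiplies $e^{\gamma t}$ by $\gamma$.

The *order* of $\gamma=\sum m_j\nu_j+\sum l_k\lambda_k$ is $\sum m_j$. We write $S^{(i)},I^{(i)}$ for the parts of order $i$. Then $I^{(0)}=0$ and $S^{(0)}=s\mu+u$, and we set

$$
u=\sum_{k\ge2}z_k\varphi_kx_k,\qquad b=\beta\odot u,\qquad \mathcal A=A+\operatorname{diag}b .
$$

Equation (1) gives $I^{(1)}=V_1+\dots+V_N$, where

$$
V_j'=\mathcal AV_j,\qquad V_j=e^{\nu_jt}\,(w_jv_j+\text{terms of positive degree in }x). \tag{3}
$$

In particular, the matrix $V=(V_1,\dots,V_N)$ has nonzero determinant. Equation (1) also gives

$$
\begin{aligned}
(S^{(1)})'&=MS^{(1)}-\beta\odot(s\mu+u)\odot I^{(1)},\\
(I^{(2)})'&=\mathcal AI^{(2)}+\beta\odot S^{(1)}\odot I^{(1)} .
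\end{aligned}\tag{4}
$$

The map $x\mapsto u$ is an isomorphism from $\mathbb C^{N-1}$ onto $\mathbf 1^\perp$. So $b$ ranges over the hyperplane $\sum b_n/\beta_n=0$, which does not contain $\mathbf 1$. Consequently,

$$
\text{for each }j,\text{ the linear forms }(b_j-b_n)_{n\neq j}\text{ are linearly independent.} \tag{5}
$$

Define $c_{[0]}=c$ and $c_{[i+1]}=c_{[i]}'+\mathcal A^Tc_{[i]}$. Let $O$ be the polynomial matrix with rows $c_{[0]}^T,\dots,c_{[N-1]}^T$. The entries of $OV_j$ are $c^TV_j$ and its first $N-1$ derivatives. At $x=0$, the rows of $O$ are the $c^TA^i$, so $O(0)$ is invertible when (R3) holds.

For an integer $r\ge1$, let $\mathbb K=\mathbb C(x_2^{1/r},\dots,x_N^{1/r})$. We use the total degree, with $\deg x_k=1$ and $\deg(f/g)=\deg f-\deg g$. It satisfies $\deg f'\le\deg f$. The degree and the derivation therefore extend to the completion $\widehat{\mathbb K}$ of $\mathbb K$ for the absolute value $2^{\deg}$.

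Finally, for a nonzero vector $q\geq0$, define the path sum

$$
P_j(M,q;b)=\sum q_{n_d}\prod_{i=1}^d\frac{M_{n_in_{i-1}}}{b_j-b_{n_i}}. \tag{6}
$$

The sum runs over the paths $j=n_0\to\dots\to n_d$ of minimal length from $j$ to the support of $q$. It equals $q_j$ if $q_j>0$. It is positive whenever all the differences $b_j-b_n$, $n\neq j$, are positive.

The next lemma uses neither (R2) nor (R3), so it will apply to the competitor.

**Lemma 10 (Formal Eigenvectors).** *Assume (R1) and (R4). For each node $j$, there are $\theta_j\in\widehat{\mathbb K}$ and a nonzero $W_j\in\widehat{\mathbb K}^N$ such that*

$$
W_j'+\theta_jW_j=\mathcal AW_j,\qquad \deg(\theta_j-b_j)\le0 .
$$

*Moreover, $\det O\ne0$, and $c^TV_i\neq0$ for every $i$.*

*Proof.* We look for $W$ with $W(j)=1$ and $\deg W(n)\le-d(j,n)$. The $j$-th equation reads $\theta_j=b_j+(AW)(j)$. The others become

$$
W(n)=\frac{(AW)(n)-W(n)'-(AW)(j)\,W(n)}{b_j-b_n},\qquad n\ne j .
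$$

The denominators have degree $1$ by (5), and $d(j,m)\ge d(j,n)-1$ whenever $m\to n$. So the right-hand side preserves the degree constraints, and it is a contraction of ratio $1/2$. Its fixed point is $W_j$.

Up to terms of degree less than $-d(j,n)$, the entry $W_j(n)$ equals $\sum_m M_{nm}W_j(m)/(b_j-b_n)$, summed over the $m$ with $d(j,m)=d(j,n)-1$. By induction, $c^TW_j$ is the homogeneous function $P_j(M,c;b)$ plus terms of lower degree. By (5), there is a point $x$ where $b_j-b_n=1$ for all $n\ne j$, and $P_j$ is positive there. Hence $c^TW_j\ne0$.

Next, $c_{[i+1]}^TW_j=(c_{[i]}^TW_j)'+\theta_j\,c_{[i]}^TW_j$, so

$$
c_{[i]}^TW_j=\big(b_j^i+\text{terms of degree}<i\big)\,c^TW_j .
$$

The determinant of $O\,(W_1,\dots,W_N)$ is thus $\prod_jc^TW_j$ times an element whose leading part is the Vandermonde determinant of the $b_j$. This is nonzero by (5), so $\det O\ne0$. Finally, $c^TV_i=0$ would give $OV_i=0$, hence $V_i=0$, contradicting (3). ∎

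**Lemma 11 (Exponents of the Signal).** *In the expansion of the signal of a regular model, every $\nu_j$ occurs. For each $k\ge2$, the exponent $\nu_1+l\lambda_k$ occurs for infinitely many integers $l\geq0$.*

*Proof.* The coefficient of $e^{\nu_jt}$ is $w_jc^Tv_j\ne0$.

Fix $k$, and set all the variables $x_i$ with $i\ne k$ to zero. This operation commutes with the derivation. It turns $V_1$ into $e^{\nu_1t}U(x_k)$, where $U\neq0$ and

$$
U'+(\nu_1-A)U=z_kx_k\,\beta\odot\varphi_k\odot U .
$$

If $c^TU$ were a polynomial, then $OU$ would be polynomial. Since $O(0)$ is invertible, $U$ would be rational. In a row where $U$ has maximal degree, the right-hand side would then have larger degree than the left-hand side, because $\varphi_k$ has no zero entry. This is a contradiction. ∎

### B.2 Proof of Theorem 6

We mark the objects of the competitor with a tilde. The signals are analytic in $t$, so they agree on $[0,\infty)$ and have the same expansion.

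**Step 1: the exponents.** By Lemma 11, the exponents of $y$ span a $\mathbb Q$-vector space of dimension $2N-1$. By Lemma 4, they lie in the span of the $2\tilde N-1$ basic exponents of the competitor. Hence $\tilde N=N$, the competitor satisfies (R1), and both families of basic exponents are bases of the same space. The competitor also satisfies (R4), since otherwise $2N-2$ exponents would generate all those of $y$.

Use coordinates in the basis $(\tilde\lambda,\tilde\nu)$, and let $\pi(\gamma)\in\mathbb Q^N$ collect the coordinates of $\gamma$ along $\tilde\nu$. Every exponent of $y$ has nonnegative integer coordinates, with $\pi\ne0$. This applies to each $\nu_j$. It also applies to $\nu_1+l\lambda_k$ for arbitrarily large $l$, so $\lambda_k$ has nonnegative rational coordinates.

By Lemma 10, $\tilde c^T\tilde V_j\neq0$, so some exponent $\gamma$ of $y$ satisfies $\pi(\gamma)=e_j$. Write $\gamma=\sum m_i\nu_i+\sum l_k\lambda_k$, with nonnegative integers and some $m_i\ge1$. Then $\pi(\nu_i)$ is a nonzero integer vector between $0$ and $e_j$, so it equals $e_j$. After renumbering the $\tilde\nu_j$, we have $\pi(\nu_j)=e_j$ for all $j$.

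Let $\mathcal K=\{k\ge2:\pi(\lambda_k)=0\}$. A superscript $\circ$ will mean that $x_k$ is set to zero for $k\notin\mathcal K$. Collecting the terms of $y$ with $\pi=e_j$, we obtain

$$
c^TV_j^\circ=\tilde c^T\tilde V_j\qquad(1\le j\le N). \tag{7}
$$

**Step 2: matching the nodes.** Choose $r$ so that each $x_k$ with $k\in\mathcal K$ is a monomial in the $\tilde x_l^{1/r}$. These monomials have positive degree. Also, $e^{\nu_jt}$ is $e^{\tilde\nu_jt}$ times a monomial in $\tilde x$. The series in (7) thus lie in the integral domain of power series in the $\tilde x_l^{1/r}$ and $e^{\tilde\nu_jt}$. Its fraction field contains the field $\mathbb K$ of the competitor.

Differentiating (7) gives $O^\circ V^\circ=\tilde O\tilde V$. The matrix $O^\circ$ is invertible because $O(0)$ is, and $\tilde O$ is invertible by Lemma 10. So $H=(O^\circ)^{-1}\tilde O$ belongs to $GL_N(\mathbb K)$, and

$$
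V^\circ=H\tilde V,\qquad c^TH=\tilde c^T,\qquad H'=\mathcal A^\circ H-H\tilde{\mathcal A}. \tag{8}
$$

The second identity is the first row of $O^\circ H=\tilde O$. The third follows by differentiating the first.

The vector $Z=H\tilde W_j$ is nonzero and satisfies $Z'+\tilde\theta_jZ=\mathcal A^\circ Z$. Choose $n$ such that $Z(n)$ has maximal degree. In the identity

$$
(b_n^\circ-\tilde b_j)\,Z(n)=Z(n)'+(\tilde\theta_j-\tilde b_j)\,Z(n)-(AZ)(n),
$$

the right-hand side has degree at most $\deg Z(n)$. So $b_n^\circ-\tilde b_j$ has degree at most $0$. It is a polynomial in the $\tilde x_l^{1/r}$ without constant term, hence it vanishes.

The $\tilde b_j$ are distinct by (5), so we can renumber the nodes of the competitor to get $\tilde b=b^\circ$. The $\tilde b_j$ span all linear forms in $\tilde x$. Each $\tilde x_l$ is therefore a linear combination of the monomials $x_k$, $k\in\mathcal K$, and so is one of them. It follows that $\mathcal K=\{2,\dots,N\}$ and, after renumbering, $\tilde\lambda_k=\lambda_k$.

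We can now drop the superscript $\circ$. We have $\tilde b=b$ and $H\in GL_N(\mathbb C(x))$, and the two models assign the same order to every exponent.

**Step 3: $H$ is constant and diagonal.** Suppose an irreducible polynomial $p$ divides the denominator of an entry of $H$. Take an entry whose pole along $p$ has maximal order. By (8), its derivative has no pole of higher order, which forces $p$ to divide $p'$. Since $\deg p'\le\deg p$, the ratio $p'/p$ is constant. By (R1), $p$ is then a monomial.

So the entries of $H$ are Laurent polynomials. They are also power series in $x$, by (3) and $H=V\tilde V^{-1}$, because each $e^{(\nu_j-\tilde\nu_j)t}$ is a monomial with nonnegative powers. Hence they are polynomials.

Let $D$ be their maximal degree, and let $H^{[i]}$ denote the homogeneous part of degree $i$, with $H^{[-1]}=0$. The last identity of (8) reads

$$
H_{mn}'=(b_m-b_n)H_{mn}+(AH-H\tilde A)_{mn}.
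$$

In degree $D+1$, it shows that $H^{[D]}=\operatorname{diag}(h_1,\dots,h_N)$. In degree $D$, its diagonal gives $h_n'=(A_{nn}-\tilde A_{nn})h_n$, so each $h_n$ is a scalar multiple of a monomial. Off the diagonal, it gives

$$
(b_m-b_n)H^{[D-1]}_{mn}=h_m\tilde M_{mn}-M_{mn}h_n. \tag{9}
$$

By (R2) and (R4), the form $b_m-b_n$ involves at least two variables, so it divides no monomial. If $h_n\ne0$ and $n\to m$, then (9) forces $h_m\ne0$. By strong connectivity, no $h_n$ vanishes.

Choose $n$ with $c_n>0$. The $n$-th entry of $c^TH$ has the nonzero part $c_nh_n$ in degree $D$, and it is constant by (8). So $D=0$, and $H$ is a constant diagonal matrix with

$$
\tilde M_{mn}=M_{mn}\,h_n/h_m\quad(m\ne n),\qquad \tilde c_n=c_nh_n. \tag{10}
$$

The second relation shows that some $h_n$ is positive. The first propagates positivity along the edges, so all are.

**Step 4: the diffusion matrices agree.** We have $\tilde\beta\odot\tilde u=\beta\odot u$, and both $u$ and $\tilde u$ range over $\mathbf 1^\perp$. The matrix $\operatorname{diag}(\beta/\tilde\beta)$ thus preserves $\mathbf 1^\perp$, so it is a positive scalar $\kappa$. We change the unit of population of the competitor so that $\tilde\beta=\beta$ and $\tilde u=u$. This multiplies $H$ by $\kappa$ and preserves (8) and (10).

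Since $Mu=u'=\tilde Mu$, the two matrices agree on $\mathbf 1^\perp$. So $\tilde M-M=\rho\mathbf 1^T$ for a real vector $\rho$, and (10) gives

$$
M_{mn}\,(h_n/h_m-1)=\rho_m\qquad\text{for all }n\ne m .
$$

Suppose the $h_n$ are not all equal. Each level set of $n\mapsto h_n$ then contains a node $m$ which receives an edge from outside that set. For this node, $\rho_m\ne0$, so $h_n-h_m$ is nonzero and has the sign of $\rho_m$ for every $n\ne m$. Each level set is therefore a single node, at which the maximum or the minimum is attained. This contradicts $N\ge3$.

Hence $H=h\,\mathrm{Id}$ for some $h>0$, and

$$
\tilde M=M,\qquad \tilde{\mathcal A}=\mathcal A,\qquad \tilde c=hc,\qquad \tilde I^{(1)}=I^{(1)}/h .
$$

**Step 5: the remaining constants.** Put $B=\tilde S^{(1)}-S^{(1)}$ and $C=h\tilde I^{(2)}-I^{(2)}$. Put also $\varepsilon_1=\tilde s/h-s$ and $\varepsilon_2=1/h-1$. Subtracting the systems (4), and comparing the signals at order $2$, we get

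$$
B'=MB-\beta\odot(\varepsilon_1\mu+\varepsilon_2u)\odot I^{(1)},\qquad C'=\mathcal AC+\beta\odot B\odot I^{(1)},\qquad c^TC=0 .
$$

Solving for the coefficients $B_{\nu_1}$ and then $C_{2\nu_1}$ gives

$$
0=c^TC_{2\nu_1}=-\varepsilon_1w_1^2g_1 .
$$

So $\varepsilon_1=0$, and $B_{\nu_1}=C_{2\nu_1}=0$. Solving next for $B_{\nu_1+\lambda_2}$ and $C_{2\nu_1+\lambda_2}$ gives

$$
0=c^TC_{2\nu_1+\lambda_2}=-\varepsilon_2z_2w_1^2g_2 .
$$

So $\varepsilon_2=0$. Therefore $h=1$, $\tilde s=s$ and $\tilde c=c$. The equality $\tilde A=A$ now yields $\tilde\delta=\delta$.

**Step 6: the initial condition.** The two trajectories solve the same equation, with the same limit and the same amplitudes. By Lemma 4, their difference decays faster than every exponential. They are bounded, so Gronwall's inequality bounds this difference below by $e^{-Lt}|\tilde X_0-X_0|$, for some Lipschitz constant $L$. Hence $\tilde X_0=X_0$. ∎

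## C Proofs for Section 4.1, Almost Everywhere Regularity

We choose first the matrix, then the limit $s$, and finally the initial condition. Let $\psi_k$ be the left eigenvectors of $M$, with $\psi_k^T\varphi_k=1$.

**Lemma 12 (Generic Departure Rates).** *For almost every $\omega$, the matrix $M=F\operatorname{diag}\omega$ has the following properties.*

- **(G1)** *Each of the families $(\lambda_k)_{k\ge2}$ and $(a_n)$ is linearly independent over $\mathbb Q$.*
- **(G2)** *Condition (R2) holds, and $\psi_k^Tq\neq0$ and $\psi_k^T(\delta/\beta)\ne0$ for $k\ge2$.*
- **(G3)** *For all $j$, $P_j(M,c;a)\ne0$ and $P_j(M^T,q;a)\ne0$.*

*Proof.* Let $\mu_F$ be the stationary distribution of $F$. Then $a$ is proportional to $\beta\odot\mu_F/\omega$, so each rational relation between the $a_n$ holds only on a null set. The path sums in (G3) are rational in $\omega$. They are positive when $\omega_j$ is small enough, since $a_j$ is then the largest entry of $a$. This proves (G3).

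*Eigenvalues.* The proper principal minors of $-F$ are positive, because $-F$ is an irreducible singular M-matrix. Take $\omega_n=\epsilon^n$. For $k<N$, the $k$-th elementary symmetric function of $-\lambda_2,\dots,-\lambda_N$ then has exact order $\epsilon^{k(k+1)/2}$. By the Newton polygon, these eigenvalues have exact orders $\epsilon,\epsilon^2,\dots,\epsilon^{N-1}$.

For a nonzero integer vector $l$, consider $\prod_\tau\sum_{k\geq2}l_k\lambda_{\tau(k)}$, where $\tau$ runs over the permutations of $\{2,\dots,N\}$. This is a polynomial in $\omega$, and it is nonzero for small $\epsilon$. It thus vanishes only on a null set, which completes (G1).

*Eigenvectors.* We first show that $f(\zeta)=\det(\operatorname{diag}\zeta-F)$ is irreducible on $\mathbb C^N$. It has degree one in each variable, so a factorisation would split the variables into two groups. For $n$ and $m$ in different groups, we would have $\partial_n\partial_m\log f=0$. But $\partial_n\partial_m\log f=-G_{nm}G_{mn}$, where $G=(\operatorname{diag}\zeta-F)^{-1}$ has positive entries for $\zeta>0$.

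Let $p\ge0$ be nonzero. Let $\Sigma$ be the algebraic set of those $\zeta$ for which some $\psi\ne0$ satisfies $\psi^T(\operatorname{diag}\zeta-F)=0$ and $\psi^Tp=0$. It lies in the irreducible hypersurface $f=0$, and it misses the point $\zeta=0$ of this hypersurface. So $\dim\Sigma\le N-2$, and the cone $\mathbb C\Sigma$ lies in a proper algebraic subset of $\mathbb C^N$.

If $\psi_k^Tp=0$ for some $k\ge2$, then $\lambda_k/\omega\in\Sigma$, so $1/\omega$ lies in this cone. This happens only on a null set. We apply this with $p=q$ and $p=\delta/\beta$. The same argument with $F^T$, $p=e_n$ and the vector $\omega\odot\varphi_k$ shows that $\varphi_k(n)\neq0$ almost everywhere.

For the second half of (R2), put $v=\beta_ne_n-\beta_me_m$. If $v^T\varphi_l=0$ for all $l\ge2$ except possibly $l=k$, then $v\in\operatorname{span}(\mathbf 1,\psi_k)$. Hence

$$
\omega\odot F^Tv=M^Tv\in\operatorname{span}(\mathbf 1,v).
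$$

This is a linear condition on $\omega$, and we check that it is nontrivial. The vector $F^Tv$ is nonzero and orthogonal to $\mu_F$, so it has at least two nonzero entries. If the condition held for all $\omega$, the plane $\operatorname{span}(\mathbf 1,v)$ would be spanned by two coordinate vectors. This is impossible for $N\ge3$. ∎

From now on, $M$ is fixed and satisfies (G1)–(G3).

**Lemma 13 (Exceptional Limits).** *There is a countable set $E\subset\mathbb R$ such that, for $s\notin E$, conditions (R1) and (R3) hold with $A=A(s)$. Moreover, for $p\in\{q,\mu\}$, we have $\det(p,Ap,\dots,A^{N-1}p)\ne0$ and*

$$
\zeta_k(s):=-s\,\psi_k^T\operatorname{diag}(a)\,(\lambda_k-A)^{-1}p\neq0\qquad(k\ge2).
$$

*Proof.* Each failure is the vanishing of one of countably many functions which are meromorphic along the real $s$-axis. We show that none is identically zero by letting $s\to+\infty$. The eigenvalues of $A(s)$ are then $sa_j+O(1)$.

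*Condition (R1).* By (G1), an integer relation $\sum m_j\nu_j+\sum l_k\lambda_k=0$ must have $m\ne0$. The product of its left-hand side over all permutations of the $\nu_j$ is a polynomial in $s$. Its leading coefficient is $\prod_\tau\sum_jm_ja_{\tau(j)}$, which is nonzero by (G1).

*The vectors $c$ and $p$.* Let $v$ be the eigenvector for the eigenvalue $sa_j+O(1)$, with $v(j)=1$. It tends to $e_j$, and for $n\ne j$,

$$
\big(s(a_j-a_n)+O(1)\big)\,v(n)=\sum_{m\ne n}M_{nm}v(m).
$$

Iterating this relation gives

$$
v(n)=s^{-d(j,n)}\big(P_j(M,e_n;a)+O(1/s)\big). \tag{11}
$$

So $c^Tv$ has leading coefficient $P_j(M,c;a)\ne0$. The determinant with rows $c^TA^i$, $0\le i<N$, is therefore a nonzero polynomial in $s$. Where it does not vanish, no $c^Tv_j$ does. The same argument for $A^T$ treats $p=q$. It also treats $p=\mu$, whose path sums are the $\mu_j>0$.

*The numbers $g_k$.* Let $j$ maximise $a_j$, and normalise $v_1(j)=1$. The Perron pair $(\nu_1,v_1)$ is analytic on the real axis, so $g_k$ is meromorphic along it. For large $s$, we have $\nu_1=sa_j+O(1)$, and (11) applies to $v_1$ with positive leading coefficients.

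By the Neumann series, the $(n,m)$ entry of each inverse in (2) is asymptotic to a positive constant times $s^{-1-d(m,n)}$. Expand (2) as a sum over $(n,m,l)$, where $(n,m)$ indexes the outer inverse and $(m,l)$ the inner one. Each term is asymptotic to $c_n\varphi_k(l)$ times a positive constant times

$$
s^{-2-[d(j,m)+d(m,n)]-[d(j,l)+d(l,m)]}.
$$

By the triangle inequality, the dominant terms are those with $l=m=j$ and with $n$ a node of the support of $c$ closest to $j$. Their coefficients are all positive multiples of $\varphi_k(j)\ne0$. Hence $g_k\not\equiv0$.

*The numbers $\zeta_k$.* We have $\psi_k^T(\lambda_k-A)=\psi_k^T\operatorname{diag}(\delta-sa)$, so

$$
\zeta_k(s)=\psi_k^Tp-\psi_k^T\operatorname{diag}(\delta)(\lambda_k-A)^{-1}p=\psi_k^Tp+s^{-1}\psi_k^T(\delta\odot p/a)+O(s^{-2}).
$$

By (G2), the first term is nonzero for $p=q$, and the second is nonzero for $p=\mu$. ∎

It remains to obtain (R4). The amplitudes may be singular at resonant values of $s$, and the next lemma lets us continue them across these values. Put $\bar v=\sum_jw_jv_j$.

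**Lemma 14 (Continuation of the Amplitudes).** *After enlarging $E$ by a countable set, the following holds near every point $X^*$ as in Lemma 9. There is a polynomial $\mathcal R$, without real zeros outside $E$, such that $\mathcal R(s)z_k$ and $\mathcal R(s)\bar v$ agree with holomorphic functions of $X_0$ at all initial conditions of models with $s(X_0)\notin E$.*

*Proof.* The tensor powers of $Y$ satisfy $(Y^{\otimes i})'=J_iY^{\otimes i}+Q_iY^{\otimes(i+1)}$, where $J_i$ is affine in $s$ and $Q_i$ is constant. By Lemma 9, the Laplace transform $L_i(\xi)=\int_0^\infty e^{-\xi t}Y^{\otimes i}dt$ is holomorphic in $(\xi,X_0)$ for $\operatorname{Re}\xi>-i\eta$. It satisfies

$$
(\xi-J_i)L_i=Y(0)^{\otimes i}+Q_iL_{i+1}.
$$

Iterating, we continue $L_1$ to the half-plane $\operatorname{Re}\xi>-m\eta$ as

$$
L_1=\frac{\Psi(\xi,X_0)}{\Delta(\xi,s)},\qquad \Delta=\prod_{i<m}\det(\xi-J_i(s)),
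$$

with $\Psi$ holomorphic. Choose $m$ so that this half-plane contains all the basic exponents for $X_0$ near $X^*$.

When $s\notin E$, the residue of $L_1$ at an exponent $\gamma$ is $Y_\gamma$. So $z_k$ and $\bar v$ are read from the sum of the residues of $L_1$ at the roots of $\chi$, where $\chi=\xi-\lambda_k$ or $\chi=\det(\xi-A(s))$ respectively.

Factor $\Delta=\Delta_1\Delta_2$ in $\mathbb C[\xi,s]$, with both factors monic in $\xi$, so that $\Delta_1$ divides a power of $\chi$ and $\Delta_2$ is coprime to $\chi$. The resultant $\mathcal R_\chi(s)$ of $\chi\Delta_1$ and $\Delta_2$ is a nonzero polynomial. It can be written $U_1\Delta_1+U_2\Delta_2$, with polynomials $U_1,U_2$. Where it does not vanish, the sum of residues equals

$$
\frac1{2\pi\mathrm i\,\mathcal R_\chi(s)}\oint\frac{U_2\Psi}{\Delta_1}\,d\xi, \tag{12}
$$

on a fixed contour in the half-plane which surrounds the roots of $\chi$. The integral is holomorphic in $X_0$.

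We take $\mathcal R=\prod_\chi\mathcal R_\chi$. It depends on $X^*$ only through the integer $m$, so there are countably many zeros to add to $E$. ∎

*Proof of Theorem 7.* Let $\mathcal U$ be one of the three families of initial conditions. It is a connected analytic manifold. It contains the points $(s_0\mu,i_0p)$, with $p=\mu$ in cases 1 and 2, and $p=q$ in case 3.

The matrix $A(0)=M-\operatorname{diag}\delta$ is stable, hence so is $A(s_0)$ for small $s_0>0$. By Lemmas 4 and 9, $s$ is analytic on $\mathcal U$, and $s(s_0\mu,i_0p)\to s_0$ as $i_0\to0$ for such $s_0$. So $s$ is not constant, and $\{s\in E\}$ is a null subset of $\mathcal U$. Outside this subset, (R1)–(R3) hold, and (R4) is equivalent to

$$
\Theta:=z_2\cdots z_N\,\det(\bar v,A\bar v,\dots,A^{N-1}\bar v)\ne0 .
$$

By Lemma 14, each point of $\mathcal U$ has a neighbourhood in which $\Theta$ is either almost everywhere zero or almost everywhere nonzero. The two kinds of points form disjoint open sets. By connectedness, it suffices to find one point of the second kind.

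Fix a small $s_0>0$ outside $E$, and apply Lemma 14 at $X^*=(s_0\mu,0)$. Since $\mathcal R(s_0)\ne0$, the expressions (12) are holomorphic near $X^*$. We differentiate them along $X_0=(s_0\mu,i_0p)$ at $i_0=0$, and denote this derivative by a dot.

At $X^*$, both $Y$ and $\Psi$ vanish. Moreover, $\dot Y$ solves $\dot Y'=J\dot Y$ with $\dot Y(0)=(-\dot s\mu,p)$. The derivative of (12) is therefore the corresponding sum of residues of $\dot\Psi/\Delta=(\xi-J)^{-1}\dot Y(0)$, whose two components are

$$
-(\xi-M)^{-1}\big(\dot s\mu+s_0\operatorname{diag}(a)(\xi-A)^{-1}p\big)\qquad\text{and}\qquad(\xi-A)^{-1}p .
$$

Since $\psi_k^T\mu=0$ for $k\ge2$, the continued amplitudes satisfy

$$
z_k=i_0\,\zeta_k(s_0)+O(i_0^2),\qquad \bar v=i_0\,p+O(i_0^2).
$$

By Lemma 13, the continuation of $\Theta$ is nonzero at $(s_0\mu,i_0p)$ for small $i_0>0$. This point of $\mathcal U$ is of the second kind, which proves the three cases.

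Finally, fix a strongly connected graph. Each diffusion matrix on it is uniquely $F\operatorname{diag}\omega$ with all $F_{nn}=-1$, and $(F,\omega)$ are smooth coordinates on the set of weights. Conditions (G1)–(G3) define a Borel set, so Lemma 12 and Fubini's theorem show that they hold for almost all weights. They are the only properties of $M$ we used. ∎

## D Proof for Section 5, Influence of the Sampling

*Proof of Corollary 8.* We follow the dimension count of Sontag (2002), with one of the two models held fixed. Normalise $\mathbf 1^T\tilde c=1$, and sort the competitors by their size and by the zero entries of $\tilde M$, $\tilde X_0$ and $\tilde c$. This gives finitely many analytic manifolds of dimension at most

$$
(N^2-N)+2N+2N+(N-1)=K-1 .
$$

On each of them, $f(\tilde{\mathcal M},t)=\tilde y(t)-y(t)$ is analytic. If $\tilde{\mathcal M}$ is not equivalent to $\mathcal M$, then $f(\tilde{\mathcal M},\cdot)\not\equiv0$ by Theorem 6, so its zeros have finite order. If such a competitor fits the samples, there are thus integers $n_1,\dots,n_K\ge0$ with

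$$
\partial_t^{n_i}f(\tilde{\mathcal M},t_i)=0,\qquad\partial_t^{n_i+1}f(\tilde{\mathcal M},t_i)\ne0\qquad(1\le i\le K).
$$

For fixed $(n_i)$, the implicit function theorem shows that these tuples $(\tilde{\mathcal M},t_1,\dots,t_K)$ form a manifold of dimension at most $K-1$. Its projection on $(0,T)^K$ is a null set. A countable union of these null sets contains all the unsuitable sampling times.

Conversely, let $K\le N^2+4N-2$. The samples define an analytic map to $\mathbb R^K$ from the connected manifold of normalised models with positive parameters, which has dimension $N^2+4N-1$. This map has constant rank on an open set of full measure, and its fibres there have positive dimension. Each equivalence class contains at most $N!$ normalised models, so each such fibre contains a continuum of inequivalent ones. ∎
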